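\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\HH}{H\!H}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sq}{\mathrm{Sq}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{An elementary proof of the formula for the BV operator
of a finite group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
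Benson, Kessar and Linckelmann showed that the component $\Delta_g$ of
the BV operator on $\HH^*(kG)$ can be read off from the homomorphism
$\bZ\times C_G(g)\to C_G(g)$, $(m,h)\mapsto g^mh$. We give a short proof
of their theorem, over any commutative ring, which uses neither cyclic
homology nor spectral sequences. The point is that, in homogeneous
coordinates, the formula defining $\Delta_g$ is already a null-homotopy
of $g-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $k$ a commutative ring. By work of
Tradler~\cite{Tradler} and Menichi~\cite{Menichi}, the standard
symmetrising form on $kG$ gives rise to a Batalin--Vilkovisky (BV)
operator $\Delta$ of degree $-1$ on $\HH^*(kG)$. In the centraliser
decomposition
\[ \HH^*(kG)\cong\bigoplus_g H^*(C_G(g),k), \]
indexed by representatives of the conjugacy classes, $\Delta$ acts on
each summand by an operator $\Delta_g$. This operator is unchanged when
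$G$ is replaced by $C_G(g)$, so the essential case is that of a central
element. That case is described by the following theorem, of which we
give a new proof. We write $x\cdot y$ and $x\times y$ for the cup and
cross products in group cohomology, and $\mu\in H^1(\bZ,k)$ for the class
of the homomorphism sending $1$ to $1$.

\begin{theorem}[{Benson, Kessar and Linckelmann~\cite[Theorem 1.1]{BKL}}]
\label{th:main}
Let $k$ be a commutative ring, $G$ a finite group and $g\in Z(G)$.
Define $z_g\colon\bZ\times G\to G$ by $z_g(m,h)=g^mh$. Then
\[ z_g^*\colon H^n(G,k)\to H^n(\bZ\times G,k)\cong
H^n(G,k)\oplus H^{n-1}(G,k) \]
is equal to $(1,\Delta_g)$; that is,
\begin{equation}\label{eq:main}
z_g^*(x)=1\times x+\mu\times\Delta_g(x).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item $\Delta_g$ is $k$-linear, and
$\Delta_g(x\cdot y)=\Delta_g(x)\cdot y+(-1)^{|x|}x\cdot\Delta_g(y)$.
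So its values on generators of $H^*(G,k)$ determine it.
\item For $g'\in Z(G')$, $x\in H^*(G,k)$ and $y\in H^*(G',k)$ we have
\[ \Delta_{(g,g')}(x\times y)=
\Delta_g(x)\times y+(-1)^{|x|}x\times\Delta_{g'}(y). \]
Over a field, this determines $\Delta_{(g,g')}$.
\item If $\phi\colon G\to G'$ is a homomorphism with
$\phi(g)=g'\in Z(G')$, then $\Delta_g\phi^*=\phi^*\Delta_{g'}$.
\item If $\rho\colon k\to k'$ is a homomorphism of commutative rings,
then $\Delta_g\rho_*=\rho_*\Delta_g$.
\item $\Delta_{gg'}=\Delta_g+\Delta_{g'}$ for all $g'\in Z(G)$.
\item If $g\in H\le G$, then $\Tr_{H,G}\Delta_g=\Delta_g\Tr_{H,G}$.
\item Let $k$ be a field of characteristic $p>0$, let $S$ be a Sylow
$p$-subgroup of $G$, and let $g_p$ be the $p$-part of $g$. Then
$g_p\in Z(S)$ and $\Res_{G,S}\Delta_g=\Delta_{g_p}\Res_{G,S}$. As
$\Res_{G,S}$ is injective, this determines $\Delta_g$.
\item For $k=\bF_p$, the operator $\Delta_g$ commutes with the Steenrod
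operations and with the Bockstein.\footnote{The Bockstein has odd degree,
and for it this is meant in the graded sense. With the sign convention
of~\cite{BKL} the commutation is literal; see Remark~\ref{rk:Bockstein}.}
\item $\Delta_g(x)=x(g)$ for $x\in H^1(G,k)=\Hom(G,k)$.
\item $\Delta_g$ is zero on the image of $H^2(G,\bZ)\to H^2(G,k)$.
\item Let $x\in H^2(G,k)$ be the class of a central extension
$1\to k^+\to K\to G\to 1$, and let $\hat g,\hat h\in K$ lift $g$ and
$h\in G$. Then
$\Delta_g(x)(h)=[\hat g,\hat h]=\hat g\hat h\hat g^{-1}\hat h^{-1}$.
\end{enumerate}
\end{theorem}

Formula~\eqref{eq:main} is proved in Corollary~\ref{co:main}.
Statements (i)--(viii) are deduced at the end of Section~\ref{se:Deltag},
and (ix)--(xi) in Section~\ref{se:low}. For a recent application of the
theorem, to outer derivations of blocks, see~\cite{ABR}.

The only earlier proof known to us is the original one. It obtains
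\eqref{eq:main} from Burghelea's theorem~\cite{Burghelea}, which
identifies the components of the Connes exact sequence with the Gysin
sequences of circle fibrations over the classifying spaces of certain Lie
groups. From \eqref{eq:main} it is deduced that $\Delta_g$ is induced by
any null-homotopy of $g-1$ on a projective resolution of $k$. A theory of
such operators on $\Ext$ then gives (ii), (v) and (vii), and an explicit
homotopy is constructed on the bar resolution to give (xi).

We argue in the opposite direction, starting from the fact that the
definition of $\Delta$ supplies a null-homotopy. Let $P$ be the standard
resolution of $k$. Thus $P_n$ has $k$-basis $G^{n+1}$, with $G$ acting
diagonally on the left, and
\[ d(x_0,\dots,x_n)=\sum_{j=0}^n(-1)^j
(x_0,\dots,x_{j-1},x_{j+1},\dots,x_n), \]
with $d=0$ on $P_0$.

\begin{theorem}\label{th:lift}
For any element $g$ of a finite group $G$, define a $kC_G(g)$-linear map
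$s_g\colon P_n\to P_{n+1}$ by
\[ s_g(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^{n(i+1)}
(x_i,\dots,x_n,gx_0,\dots,gx_i). \]
\begin{enumerate}
\item The summand of the Hochschild cochain complex indexed by $g$ is
isomorphic to $\Hom_{kC_G(g)}(P,k)$, and $\Delta$ acts on it by
$f\mapsto f\circ s_g$.
\item We have $ds_g+s_gd=g-1$.
\end{enumerate}
\end{theorem}

Part (i) is a change of coordinates and part (ii) is a telescoping sum.
Together they show that the pair $(1,s_g)$ is a chain map computing
$z_g^*$, and \eqref{eq:main} follows. Beyond the definition of $\Delta$,
we use only textbook facts about group cohomology~\cite{Brown} and, for
(viii), the basic properties of Steenrod operations.

The ingredients have precedents. The coordinates in
Theorem~\ref{th:lift}\,(i) are those of the twisted cyclic modules
occurring in Burghelea's work; see Ponge~\cite{Ponge} for an algebraic
account. Part (ii) is a form of the identity $bB+Bb=1-T$ for paracyclic
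modules, due to Getzler and Jones~\cite{GJ}. Cochain formulas for
$\Delta_g$ over a field were given by Liu and Zhou~\cite{LZ}. The passage
from a null-homotopy to a chain map computing $z_g^*$ is taken
from~\cite[\S6]{BKL}, and our deductions of (i), (vi)--(viii) and (x)
follow that paper. All of these steps are proved below. Our contribution
is to use the paracyclic identity as the link between $\Delta_g$ and
$z_g$. This one identity replaces both the topological argument and the
separate construction of a homotopy in~\cite{BKL}.

\section{The BV operator on the standard resolution}

Let $C_n$ be the free $k$-module on the symbols $(a_0|\cdots|a_n)$ with
$a_i\in G$. The Hochschild boundary and the Connes operator are
\begin{align*}
b(a_0|\cdots|a_n)&=\sum_{j=0}^{n-1}(-1)^j
(a_0|\cdots|a_ja_{j+1}|\cdots|a_n)+(-1)^n(a_na_0|a_1|\cdots|a_{n-1}),\\
B(a_0|\cdots|a_n)&=\sum_{i=0}^n(-1)^{ni}
(1|a_i|\cdots|a_n|a_0|\cdots|a_{i-1}).
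\end{align*}
For $a,a'\in G$, the symmetrising form $\langle a,a'\rangle$ is $1$ if
$aa'=1$ and $0$ otherwise. It identifies a Hochschild cochain
$F\colon G^n\to kG$ with the linear form
\[ \varphi(a_0|\cdots|a_n)=\langle F(a_1,\dots,a_n),a_0\rangle \]
on $C_n$. The coboundary becomes $\varphi\mapsto\varphi\circ b$, and
$\Delta$ is by definition induced by $\varphi\mapsto\varphi\circ B$. This
is Tradler's formula. On normalised cochains it is the usual description
of the composite $I\circ B$ in the Connes sequence
\cite[Chapter~2]{Loday}, so it is the operator of~\cite[\S3]{BKL}.

Let $C_n(g)$ be spanned by the symbols for which $a_0\cdots a_n$ is
conjugate to $g$. Then $b$ and $B$ preserve $C(g)$, and $C$ is the direct
sum of the $C(g)$ over representatives of the conjugacy classes. The
summand of the Hochschild cochain complex indexed by $g$ is
$\Hom_k(C(g),k)$.

\begin{proof}[Proof of Theorem~\ref{th:lift}]
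(i) Define $\pi(x_0,\dots,x_n)=(a_0|\cdots|a_n)$, where
\[ a_0=x_n^{-1}gx_0,\qquad a_j=x_{j-1}^{-1}x_j\quad(1\le j\le n). \]
These equations are equivalent to
\[ x_0^{-1}gx_0=a_1\cdots a_na_0,\qquad
x_j=x_0a_1\cdots a_j\quad(1\le j\le n). \]
So $\pi$ maps $G^{n+1}$ onto the basis of $C_n(g)$, and its fibres are the
orbits of $C_G(g)$. Hence composition with $\pi$ is an isomorphism
$\Hom_k(C_n(g),k)\to\Hom_{kC_G(g)}(P_n,k)$.

Deleting $x_j$ merges $a_j$ and $a_{j+1}$ if $j<n$, and deleting $x_n$
gives $(a_na_0|a_1|\cdots|a_{n-1})$. Thus $\pi d=b\pi$. Also
\[ \pi(x_i,\dots,x_n,gx_0,\dots,gx_i)=
(1|a_{i+1}|\cdots|a_n|a_0|\cdots|a_i). \]
So $\pi$ takes the $i$th term of $s_g$ to the $(i+1)$st term of $B$,
counted modulo $n+1$. The signs agree, since $n(n+1)$ is even. Thus
$\pi s_g=B\pi$.

(ii) Fix $x=(x_0,\dots,x_n)$ and put
\[ w_i=(x_i,\dots,x_n,gx_0,\dots,gx_i),\qquad
v_i=(x_i,\dots,x_n,gx_0,\dots,gx_{i-1}), \]
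so that $v_0=x$ and $v_{n+1}=gx$. The first face of $w_i$ is $v_{i+1}$
and its last face is $v_i$. The contribution of these faces to $ds_g(x)$
is
\[ \sum_{i=0}^n\bigl((-1)^{n(i+1)}v_{i+1}-(-1)^{ni}v_i\bigr)
=v_{n+1}-v_0=(g-1)x. \]
The other faces of $w_i$ are obtained by deleting $x_j$ with $j>i$, or
$gx_j$ with $j<i$. So the remaining terms of $ds_g(x)$ are indexed by the
pairs $i\ne j$. The same pairs index the terms of $s_gd(x)$: delete $x_j$
from $x$, and take the term of $s_g$ beginning with $x_i$. The two
procedures give the same tuple, with the following exponents of $-1$.
\[ \begin{array}{c|c|c}
 & \text{in } ds_g(x) & \text{in } s_gd(x)\\ \hline
j>i & n(i+1)+(j-i) & j+(n-1)(i+1)\\
j<i & n(i+1)+(n+1+j-i) & j+(n-1)i
\end{array} \]
The exponents differ by $1$ in the first row and by $2n+1$ in the second,
so all of these terms cancel.
\end{proof}

Since $P$ is a free resolution of $k$ over $kC_G(g)$, part (i) contains
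the centraliser decomposition. If $g$ is central, then $a_0$ is determined
by $a_1,\dots,a_n$, which are the usual inhomogeneous coordinates on $P$.
So for an inhomogeneous cochain $f\colon G^{n+1}\to k$ the definition of
$\Delta_g$ reads
\begin{equation}\label{eq:cyclic}
(\Delta_gf)(a_1,\dots,a_n)=\sum_{i=0}^n(-1)^{ni}
f(a_i,\dots,a_n,a_0,\dots,a_{i-1}),\qquad a_0a_1\cdots a_n=g.
\end{equation}

\begin{remark}
As in~\cite[\S3]{BKL}, the summands of cohomology are labelled by duality
with homology. For central $g$, the cochain $f\colon G^n\to k$ corresponds
to the Hochschild cochain $f(a_1,\dots,a_n)\,g^{-1}a_1\cdots a_n$.
Labelling instead by the summands of the conjugation module $kG$
interchanges $g$ and $g^{-1}$.
\end{remark}

\section{The map $\Delta_g$}\label{se:Deltag}

In this section $g$ is central, unless stated otherwise, and $Q$ is any
projective resolution of $k$ over $kG$. The coboundary is
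$f\mapsto f\circ d$, and the cross product of cochains is
$(f\times f')(a\otimes a')=f(a)f'(a')$.

Write $k\bZ=k[u,u^{-1}]$. Let $E$ be the free resolution of $k$ over
$k\bZ$ with one generator $e_0$ in degree $0$, one generator $e_1$ in
degree $1$, and $de_1=(u-1)e_0$. The class $\mu$ is represented by
$e_1\mapsto1$. The complex $E\otimes_kQ$ is a projective resolution of $k$
over $k(\bZ\times G)$. An $n$-cochain on it with values in $k$ is a pair
$(f,f')$ of cochains on $Q$, given by its restrictions to $e_0\otimes Q_n$
and $e_1\otimes Q_{n-1}$. As $u$ acts trivially on $k$, the coboundary of
this pair is $(f\circ d,-f'\circ d)$. The pair itself is
$1\times f+\mu\times f'$. Therefore
\begin{equation}\label{eq:Kunneth}
H^n(G,k)\oplus H^{n-1}(G,k)\to H^n(\bZ\times G,k),\qquad
(x,y)\mapsto1\times x+\mu\times y,
\end{equation}
is an isomorphism. It is the one intended in Theorem~\ref{th:main}.

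\begin{prop}\label{pr:cone}
Let $s\colon Q\to Q$ be a $kG$-linear map of degree $1$ with $ds+sd=g-1$.
Then every cocycle $f\in\Hom_{kG}(Q_n,k)$ satisfies
\[ z_g^*[f]=1\times[f]+\mu\times[f\circ s]. \]
\end{prop}

\begin{proof}
Define $\zeta\colon E\otimes_kQ\to Q$ by
\[ \zeta(u^me_0\otimes a)=g^ma,\qquad
\zeta(u^me_1\otimes a)=g^ms(a). \]
This map is equivariant with respect to $z_g$ and preserves the
augmentations. It commutes with $d$ on $e_0\otimes Q$, and also on
$e_1\otimes Q$, because
\[ \zeta d(e_1\otimes a)=(g-1)a-sd(a)=ds(a)=d\zeta(e_1\otimes a). \]
So $z_g^*[f]$ is represented by $f\circ\zeta$, which is the pair
$(f,f\circ s)$.
\end{proof}

\begin{cor}\label{co:main}
Formula~\eqref{eq:main} holds, and $\Delta_g[f]=[f\circ s]$ for all $Q$,
$s$ and $f$ as in Proposition~\ref{pr:cone}.
\end{cor}

\begin{proof}
By Theorem~\ref{th:lift}, the proposition with $Q=P$ and $s=s_g$ is
\eqref{eq:main}. For general $Q$ and $s$, compare the proposition with
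\eqref{eq:main}, using the injectivity of \eqref{eq:Kunneth}.
\end{proof}

If $g$ is not central, the same proof applies to the group $C_G(g)$, with
$Q$ the restriction of $P$ and $s=s_g$. Hence \eqref{eq:main} holds on
$H^*(C_G(g),k)$, and $\Delta_g$ depends only on $g$ and its centraliser.

\begin{proof}[Proof of Theorem~\ref{th:main}\,\textup{(i)--(viii)}]
We use \eqref{eq:Kunneth} to compare coefficients of $\mu$.

(i) The map $z_g^*$ is a $k$-algebra homomorphism and $\mu^2=0$, so
\begin{align*}
z_g^*(x\cdot y)&=(1\times x+\mu\times\Delta_g(x))\cdot
(1\times y+\mu\times\Delta_g(y))\\
&=1\times(x\cdot y)+\mu\times
\bigl(\Delta_g(x)\cdot y+(-1)^{|x|}x\cdot\Delta_g(y)\bigr).
\end{align*}

(iii), (iv) Formula~\eqref{eq:cyclic} is natural in the pair $(G,g)$ and
in $k$.

(ii) We have $x\times y=q^*(x)\cdot q'^*(y)$, where $q$ and $q'$ are the
projections of $G\times G'$. Apply (i) and (iii). Over a field, the cross
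products span $H^*(G\times G',k)$.

(v) Since $gg'-1=(g-1)+g(g'-1)$, the map $s_g+gs_{g'}$ is a null-homotopy
of $gg'-1$. A cochain $f$ is $G$-invariant, so
$f\circ(s_g+gs_{g'})=f\circ s_g+f\circ s_{g'}$. Apply
Corollary~\ref{co:main}.

(vi) By Corollary~\ref{co:main}, $P$ and $s_g$ compute $\Delta_g$ for $H$
as well as for $G$. The transfer of $f\in\Hom_{kH}(P_n,k)$ is
$a\mapsto\sum_{t\in G/H}f(t^{-1}a)$. It commutes with composition with
$s_g$, because $s_g$ is $kG$-linear.

(vii) By (v), $g\mapsto\Delta_g$ is a homomorphism from $Z(G)$ to an
abelian group annihilated by $p$, so $\Delta_g=\Delta_{g_p}$. The central
$p$-element $g_p$ lies in $S$, and we apply (iii) to the inclusion of $S$
in $G$. Restriction is injective because
$\Tr_{S,G}\Res_{G,S}=|G:S|$.

(viii) Let $\theta$ be $\Sq^i$ if $p=2$, or $\mathcal P^i$ if $p$ is odd,
and let $\beta$ be the Bockstein. Operations of positive degree annihilate
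$\mu$, since $H^j(\bZ,\bF_p)=0$ for $j\ge2$. The Cartan formula and the
Leibniz rule therefore give
\[ \theta(\mu\times y)=\mu\times\theta y,\qquad
\beta(\mu\times y)=-\mu\times\beta y. \]
Apply $\theta$ and $\beta$ to \eqref{eq:main}. By naturality we obtain
$\Delta_g\theta=\theta\Delta_g$ and $\Delta_g\beta=-\beta\Delta_g$.
\end{proof}

\begin{remark}\label{rk:Bockstein}
In~\cite[\S5]{BKL} the coboundary in degree $n$ is
$f\mapsto(-1)^{n+1}f\circ d$. The Bockstein on $H^n(G,\bF_p)$ is then
$\beta'=(-1)^{n+1}\beta$, and the relation just proved is exactly
$\Delta_g\beta'=\beta'\Delta_g$.
\end{remark}

\section{The BV operator in degrees $1$ and $2$}\label{se:low}

The remaining statements can be read off from \eqref{eq:cyclic}.

\begin{proof}[Proof of Theorem~\ref{th:main}\,\textup{(ix)--(xi)}]
(ix) This is the case $n=0$ of \eqref{eq:cyclic}.

(x) Since $G$ is finite, $H^1(G,\bZ)=\Hom(G,\bZ)=0$. So $\Delta_g$ is zero
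on $H^2(G,\bZ)$, and we apply (iv).

(xi) Choose a set-theoretic section $\sigma\colon G\to K$. Then $x$ is
represented by the cocycle $f$ defined by
$\sigma(a)\sigma(a')=f(a,a')\sigma(aa')$. Put $w=gh^{-1}$, so that
$wh=hw=g$. The case $n=1$ of \eqref{eq:cyclic} gives
\[ \Delta_g(x)(h)=f(w,h)-f(h,w)=[\sigma(w),\sigma(h)]. \]
As $k^+$ is central in $K$, this commutator is independent of the choice
of lifts. It is therefore equal to
$[\hat g\hat h^{-1},\hat h]=[\hat g,\hat h]$.
\end{proof}

\end{document}
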